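\documentclass[reqno]{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\oc}{{\mathcal O}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\ms}{{\mathcal M}}
\newcommand{\sd}{{\mathcal S}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\rs}{{\mathcal R}}

\begin{document}

\title[Linear systems of $\p^3$ through eight points]
{On linear systems of $\p^3$ through eight multiple points:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Volder and Laface on the
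dimension of linear systems of surfaces of $\p^3$ with at most eight
general multiple points. The proof multiplies polynomials and counts
monomials, and it is valid in any characteristic.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field of arbitrary
characteristic.

Consider the surfaces of degree $d$ of $\p^3$ with multiplicities at
least $m_1\geq\ldots\geq m_r$ at $r\leq 8$ general points. Cremona
transformations reduce the computation of the dimension of such a
system to the case $2d\geq m_1+\dots+m_4$. In this case De Volder and
Laface~\cite[Theorem 5.3]{dl} showed that the lines joining two of the
points account for all the dependence among the imposed conditions, as
predicted by a conjecture of Laface and Ugaglia~\cite{lu}. Our purpose
is to give an elementary proof of their result (Theorem~\ref{main}).

The proof in~\cite{dl} has two halves. The upper bound comes from
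restricting to quadrics, passing to the plane and applying Harbourne's
results~\cite{ha} on systems through nine points. The lower bound
comes from blowing up the lines and proving that an $H^2$ vanishes. A
later argument by the same authors~\cite[Theorem 5.1]{dl-anti}, for
points on an elliptic quartic, also rests on Harbourne's work and on
the cohomology of the blow-up along the lines.

Here we add the points one at a time. The multiplicity at the first
point excludes some monomials from the Taylor expansion at the last
one, and we show that all the other monomials of the relevant degrees
occur as initial terms of suitable products. This gives both bounds at
once. Apart from linear algebra, we only need the case of eight points
of multiplicity $s$ in degree $2s$, which is proved directly in
Lemma~\ref{eight}. No blow-up, higher cohomology group, Cremona
transformation or theorem on plane systems is used.

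Several ingredients are known. Subtracting quadrics from a system is
the method of~\cite[Proposition 2.2]{dl}, modelled on~\cite{ha}, and
cubic cones are subtracted in~\cite{dl-base}, where base loci are
determined with the help of the theorem. Lemma~\ref{eight} is a
special case of the theorem, and also of a result of
Evain~\cite[Proposition 20]{ev}; we prove it by the classical argument
for nine points on a plane cubic. Multiplying sections in order to
separate jets is a standard device, see for instance~\cite{bs}, and an
induction centred at the last point is used by Catalisano and
Gimigliano~\cite{cg} for points on a twisted cubic. Our contribution
is the observation that such products reduce the whole theorem,
including the terms due to the lines, to Lemma~\ref{eight}.

Section 2 contains the notation and the case of three points. In
Section 3 we construct the products, and in Section 4 we deduce the
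theorem.

\section{Preliminaries}

Given non-negative integers $d,m_1,\ldots,m_r$, let
$\ls=\ls_3(d,m_1,\ldots,m_r)$ be the system of surfaces of degree $d$
with multiplicity at least $m_i$ at the point $p_i\in\p^3$. Exponents
indicate repeated multiplicities, and $m_i=0$ for $i>r$. We write
$f\in\ls$ if $f$ is a form of degree $d$ satisfying these conditions.
Such forms make up a vector space of dimension $\dim\ls+1$. Systems
are added by adding degrees and multiplicities, so that $f\in\ls$ and
$g\in\ms$ imply $fg\in\ls+\ms$.

We put $\binom{n}{3}=0$ for every integer $n<3$. Then, for any integer
$n$, there are $\binom{n+3}{3}$ monomials of degree $n$ in four
variables, or of degree at most $n$ in three variables. The virtual
dimension of $\ls$ is
\[
v(\ls)=\binom{d+3}{3}-\sum_{i=1}^r\binom{m_i+2}{3}-1,
\]
and a non-empty system is {\em special} if $\dim\ls>v(\ls)$. As
in~\cite{dl} we set
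\[
t_1=m_2+m_3-d,\qquad t_i=m_1+m_i-d\quad\text{for } i\geq 2.
\]

Unless otherwise stated the points are general. For a given system we
will make finitely many assumptions on $(p_1,\ldots,p_r)$. Each of
them holds on a dense constructible subset of $(\p^3)^r$, so they all
hold on a dense open set.

\begin{definition}
The system $\ls$ is in {\em standard form} when
$m_1\geq\ldots\geq m_r\geq 0$ and $2d\geq m_1+m_2+m_3+m_4$.
\end{definition}

The induction starts from a well-known count.

\begin{lemma}\label{three}
If $\ls=\ls_3(d,m_1,m_2,m_3)$ is in standard form and $d\geq m_1$,
then $\ls$ is non-empty and
$\dim\ls=v(\ls)+\sum_{i=1}^3\binom{t_i+1}{3}$.
\end{lemma}
\begin{proof}
Choose coordinates $x_0,\ldots,x_3$ such that only $x_i$ is non-zero
at $p_i$. The forms of $\ls$ are spanned by the monomials of degree
$d$ divisible by none of the $u_i=x_i^{d-m_i+1}$, $i=1,2,3$, and
$x_0^d$ is one of these. Among all monomials of degree $d$, exactly
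$\binom{m_i+2}{3}$ are divisible by $u_i$ and
$\binom{m_i+m_j-d+1}{3}$ by $u_iu_j$, for $i\neq j$. None is divisible
by $u_1u_2u_3$, whose degree is at least $d+3$. The formula follows by
inclusion and exclusion.
\end{proof}

\section{Quadrics and cubic cones}

This section deals with the two systems from which the products are
built. We begin with the multiples of a quadric.

\begin{lemma}\label{eight}
Eight general points of multiplicity $s$ impose independent conditions
on the forms of degree $2s$. Hence so do fewer than eight.
\end{lemma}
\begin{proof}
Independence is an open condition and
$\binom{2s+3}{3}-8\binom{s+2}{3}=s+1$. So it is enough to find eight
distinct points for which $\dim\ls_3(2s,s^8)\leq s$.

Let $Q=\{q=0\}$ be a smooth quadric, and let $C$ be a smooth elliptic
quartic cut on $Q$ by a second quadric $\{q'=0\}$. Choose distinct
points $p_1,\ldots,p_8\in C$ such that the line bundle
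$\eta=\oc_C(2)(-\sum p_i)$, of degree zero, has $\eta^{\otimes k}$
non-trivial for $1\leq k\leq s$. Once $p_1,\ldots,p_7$ are fixed, this
excludes only finitely many $p_8$.

For $0\leq k\leq s$, the only divisor $D\in|\oc_Q(2k)|$ with
multiplicity at least $k$ at all the $p_i$ is $kC$. This is clear for
$k=0$. For $k\geq 1$ the divisor $D$ contains $C$: otherwise it would
cut on $C$ a divisor of degree $8k$ containing $k\sum p_i$, hence
equal to it, and $\eta^{\otimes k}$ would be trivial. Since $C$ is
smooth, induction on $k$ applies to $D-C$.

Therefore, for $1\leq k\leq s$, any $f\in\ls_3(2k,k^8)$ can be written
as $f=\lambda (q')^k+qg$ with $\lambda$ a constant, and
$g\in\ls_3(2k-2,(k-1)^8)$ because $Q$ is smooth. So the dimension of
$\ls_3(2k,k^8)$, which is $0$ for $k=0$, grows by at most one at each
step.
\end{proof}

Now let $4\leq r\leq 8$. Take affine coordinates $x,y,z$ such that
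$p_r$ is the origin and $p_1$ is the point at infinity of the
$z$-axis. A form of degree $d$ becomes a polynomial $f(x,y,z)$ of
degree at most $d$, and
\begin{equation}\label{degz}
f \text{ has multiplicity at least } m_1 \text{ at } p_1
\quad\Longleftrightarrow\quad \deg_z f\leq d-m_1.
\end{equation}

\begin{definition}
Let $\ms$ be a system based at $p_1,\ldots,p_{r-1}$. A monomial $\mu$
in $x,y,z$ is {\em initial} for $\ms$ if there exists $f\in\ms$ with
$f=\mu+(\text{terms of higher degree})$.
\end{definition}

If $\mu$ is initial for $\ms$ and $\mu'$ is initial for $\ms'$, then
$\mu\mu'$ is initial for $\ms+\ms'$. We apply this to the quadrics
through $p_1,\ldots,p_{r-1}$ and to the cubic cones with vertex $p_1$
through the same points:
\[
\sd=\ls_3(2,1^{r-1}),\qquad \ks=\ls_3(3,3,1^{r-2}).
\]

\begin{lemma}\label{coordinates}
The coordinates can be chosen so that $1,x,y$ are initial for $\ks$
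and $z$ is initial for $\sd$.
\end{lemma}
\begin{proof}
Fix $p_1$, $p_r$ and coordinates as above. The spaces
\[
W=\langle x^2,xy,y^2,x^3,x^2y,xy^2,y^3\rangle,\qquad
W'=\langle x,y,x^2,xy,y^2,xz,yz\rangle
\]
have dimension $7$. A general simple point imposes one condition on
any non-zero space of polynomials. Hence $p_2,\ldots,p_{r-1}$, being
at most six, impose independent conditions on $W$ and on $W'$. So we
can add an element of $W$ to each of $1,x,y$, and an element of $W'$
to $z$, in such a way that the four sums vanish at these points.
By~\eqref{degz} the first three sums belong to $\ks$ and the fourth
belongs to $\sd$. The fourth has linear part $z+\alpha x+\beta y$,
which we take as the new coordinate $z$. This moves neither the origin
nor the $z$-axis.
\end{proof}

From now on we use these coordinates.

\begin{proposition}\label{products}
Let $s,t\geq 0$ be integers. Every monomial $x^ay^bz^c$ with
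$a+b+c<s+t$ and $c\leq s$ is initial for $s\sd+t\ks$.
\end{proposition}
\begin{proof}
Taking products in Lemma~\ref{coordinates}, we see that the monomials
in $x,y$ of degree at most $t$ are initial for $t\ks$, and that $z^s$
is initial for $s\sd$. By Lemma~\ref{eight} the terms of degree less
than $s$ of an element of $s\sd$ can be prescribed at will, so all the
monomials of degree less than $s$ are initial for $s\sd$ too.

If $a+b\leq t$, use the factorization $z^c\cdot x^ay^b$. If $a+b>t$,
split off from $x^ay^bz^c$ a monomial in $x,y$ of degree $t$; the
other factor has degree less than $s$.
\end{proof}

\section{The dimension for at most 8 points}

A system with $d<m_1$ is empty, so we have only to consider the case
$d\geq m_1$ (see also Remark~\ref{empty}).

\begin{theorem}[De Volder--Laface]\label{main}
Let $\ls=\ls_3(d,m_1,\ldots,m_r)$ be in standard form, with $r\leq 8$
and $d\geq m_1$. Then $\ls$ is non-empty and
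\[
\dim\ls=v(\ls)+\sum_{t_i\geq 2}\binom{t_i+1}{3}.
\]
In particular $\ls$ is special exactly when $d\leq m_1+m_2-2$.
\end{theorem}
\begin{proof}
The last assertion follows from the others, since $t_2$ is the largest
of the $t_i$. We argue by induction on $r$, the case $r\leq 3$ being
Lemma~\ref{three}. Let $r\geq 4$, so that the theorem holds for
$\ls'=\ls_3(d,m_1,\ldots,m_{r-1})$.

The forms of $\ls$ are the kernel of the linear map $\rho$ which sends
$f\in\ls'$ to the sum of its terms of degree less than $m_r$.
By~\eqref{degz}, $\rho$ takes values in
\[
T=\langle\, x^ay^bz^c \mid a+b+c<m_r,\ c\leq d-m_1\,\rangle .
\]
The monomials of degree less than $m_r$ which are missing from $T$ are
the products of $z^{d-m_1+1}$ with a monomial of degree at most
$t_r-2$. Thus
\[
\dim T=\binom{m_r+2}{3}-\binom{t_r+1}{3},
\]
and the formula for $\ls$ follows from the one for $\ls'$ as soon as
$\rho$ is onto $T$.

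Put $s=\min\{m_r,d-m_1\}$ and $t=m_r-s$. Then $\ls'=s\sd+t\ks+\rs$,
where
\[
\rs=\ls_3(d-2s-3t,\ m_1-s-3t,\ m_2-m_r,\ldots,m_{r-1}-m_r).
\]
\begin{claim}\label{residual}
The system $\rs$ is in standard form and its degree is at least its
first multiplicity.
\end{claim}
By induction $\rs$ is non-empty. It depends only on
$p_1,\ldots,p_{r-1}$, so one of its forms does not vanish at the
general point $p_r$; that is, $1$ is initial for $\rs$. Hence every
monomial which is initial for $s\sd+t\ks$ is initial for $\ls'$.

Each monomial $\mu=x^ay^bz^c$ of $T$ has $a+b+c<s+t$ and $c\leq s$. By
Proposition~\ref{products}, the image of $\rho$ therefore contains an
element $\mu+(\text{terms of higher degree})$. These elements, one for
each $\mu$, are linearly independent, so $\rho$ is onto $T$.

Finally, by Lemma~\ref{coordinates} the monomial $z^sx^t$ is initial
for $s\sd+t\ks$, hence for $\ls'$. It has degree $m_r$, so the
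corresponding polynomial is a non-zero form of $\ls$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{residual}]
Write $\rs=\ls_3(e,n_1,\ldots,n_{r-1})$ and $n_r=0$. Clearly
$n_2\geq\ldots\geq n_r$. Since $s+t=m_r$, we have
\[
2e-\sum_{i=1}^4n_i=2d-\sum_{i=1}^4m_i\geq 0,
\qquad e-n_1=d-m_1-s\geq 0.
\]
It remains to check that $n_1\geq n_2$. If $t=0$, then
$n_1=m_1-m_r\geq n_2$. If $t>0$, then $s=d-m_1$, so $e=n_1$ and the
first inequality gives $n_1\geq n_2+n_3+n_4\geq n_2$.
\end{proof}

\begin{example}
For $\ls=\ls_3(8,7,3^7)$ we have $s=1$, $t=2$ and $\ls'=\sd+2\ks$. The
polynomials of $\ls'$ have degree at most one in $z$, so the
coefficient of $z^2$ vanishes automatically and the last triple point
imposes $9$ conditions instead of $10$. The same happens at each of
the seven triple points, and $\dim\ls=v(\ls)+7=17$.
\end{example}

\begin{remark}\label{empty}
By the theorem, a system in standard form through at most eight points
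is non-empty if and only if $d\geq m_1$. So the dimension of every
such system is determined. Non-emptiness is left implicit
in~\cite[Theorem 5.3]{dl} and is stated in~\cite[Theorem
5.1]{dl-anti}. It cannot be dropped: the empty system $\ls_3(5,7,1^7)$
is in standard form, and the formula would give it dimension
$-36+7\cdot 4=-8$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{bs}
Mauro C. Beltrametti and Andrew J. Sommese.
\newblock On $k$-jet ampleness.
\newblock In {\em Complex analysis and geometry}, pages 355--376.
Plenum, New York, 1993.

\bibitem{cg}
Maria Virginia Catalisano and Alessandro Gimigliano.
\newblock On the Hilbert function of fat points on a rational normal
cubic.
\newblock arXiv:alg-geom/9412016.

\bibitem{dl}
Cindy De Volder and Antonio Laface.
\newblock On linear systems of $\p^3$ through multiple points.
\newblock {\em J. Algebra}, 310:207--217, 2007.
\newblock Statements are quoted from arXiv:math/0311447.

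\bibitem{dl-base}
Cindy De Volder and Antonio Laface.
\newblock Base locus of linear systems on the blowing-up of $\p^3$
along at most 8 general points.
\newblock {\em Pacific J. Math.}, 223(1):17--34, 2006.

\bibitem{dl-anti}
Cindy De Volder and Antonio Laface.
\newblock Linear systems on a class of anticanonical rational
threefolds.
\newblock arXiv:0705.0659.

\bibitem{ev}
Laurent Evain.
\newblock On the postulation of $s^d$ fat points in $\p^d$.
\newblock arXiv:math/0407144.

\bibitem{ha}
Brian Harbourne.
\newblock The geometry of rational surfaces and Hilbert functions of
points in the plane.
\newblock In {\em Proceedings of the 1984 Vancouver conference in
algebraic geometry}, volume~6 of {\em CMS Conf. Proc.}, pages 95--111.
Amer. Math. Soc., Providence, RI, 1986.

\bibitem{lu}
Antonio Laface and Luca Ugaglia.
\newblock On a class of special linear systems of $\p^3$.
\newblock {\em Trans. Amer. Math. Soc.}, 358(12):5485--5500, 2006.

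\end{thebibliography}

\end{document}
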